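# Relaxation after arbitrary quenches in a holographic Kondo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the late-time behaviour of the holographic Kondo model after a quench of the Kondo coupling of any size, for any non-zero impurity flux $Q$. We prove that the nonlinear bulk evolution exists for all times and converges to equilibrium, exponentially if the final coupling is not critical. After a quench to the critical coupling, the condensate either decays exponentially or behaves as $t^{-1/2-i\upsilon}$, with an amplitude independent of the quench. All weak quenches from the condensed phase give the power law. We obtain $\upsilon$ in closed form. It varies continuously with $Q$, and at $|Q|=1/2$ it satisfies $1.5002<\upsilon<1.5004$, so the value $3/2$ suggested by numerics is not exact. For $|Q|\le 1/2$ we also prove that the condensed phase has, at every temperature, a purely imaginary quasinormal mode with $0<i\omega<2\pi T$. This rules out the logarithmic law previously fitted at low temperature as an asymptotic law.

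## 1 Introduction

Gauge/gravity duality maps the response of a strongly coupled system to a quench onto a classical evolution problem outside a black hole. Such problems are usually solved numerically, or by expanding about an equilibrium. Neither method shows that every quench ends in equilibrium, or that the decay laws found hold for every quench.

In this paper we address these questions in the holographic Kondo model of [2]. An $SU(N)$ impurity is described by a Maxwell field and a charged scalar on an $AdS_2$ defect. The Kondo coupling $\kappa$ is a boundary condition on the scalar, and the boundary flux $Q$ labels the spin representation. Below a temperature $T_c$ the dual operator $\mathcal O$ condenses and the impurity is screened.

Quenches of $\kappa$ were studied numerically at $Q=-1/2$ by Erdmenger, Flory, Newrzella, Strydom and Wu [1]. They found relaxation governed by the lowest quasinormal mode (QNM), which is purely imaginary in the condensed phase. At the critical coupling they found a log-periodic power law, with fitted exponents $-0.502$ and $1.51$, and left its derivation open.

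Our main result is a proof of relaxation for quenches of any size, together with the exact critical law. Unless the decay is exponential, a quench to the critical coupling gives

$$\kappa\langle\mathcal O(t)\rangle=\frac{N}{\sqrt{Bt}}\;e^{i\theta-i\upsilon\log t}\Big[1+O\Big(\frac{\log t}{t}\Big)\Big],\qquad 
\upsilon=\frac{\operatorname{Im}\psi'(\frac12+iQ)}{2\operatorname{Re}\psi'(\frac12+iQ)} . \tag{1.1}$$

Here $\psi$ is the digamma function, $B$ is an explicit function of $Q$, and only the phase $\theta$ depends on the quench. We also prove that the over-damped QNM exists at all $T<T_c$ when $|Q|\le1/2$, with a decay rate below $2\pi T$.

The closest later work is that of Flory, Grieninger and Morales-Tejera [6]. For an $AdS_4$ superfluid they postulated a complex amplitude equation, fixed its coefficients numerically, and showed that it explains a $t^{-1/2}$ decay with a logarithmic phase. That mechanism is theirs. Amplitude equations have been derived from the bulk by formal expansions near criticality in [7–10], with exact coefficients for an $AdS_5$ model in [10]. For the Kondo model, the normal-phase QNMs and the scaling $\omega\propto-i\langle\mathcal O\rangle^2$ near $T_c$ were obtained in [4,5]. Linear stability of holographic superconductors near $T_c$ was shown in [11], static hairy solutions near the bifurcation were constructed rigorously in [12], and a neutral scalar with Robin conditions was studied in [13]. To our knowledge, convergence from arbitrary initial states and the critical law have not previously been proved for a holographic superconductor.

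We use several known ideas. The decrease of a bulk free energy through the horizon flux appears in [14]. Our main estimate adapts the red-shift multiplier method [15]. The convergence argument follows the strategy for dissipative systems described in [16], and the alternative between exponential and power-law decay is known for damped evolution equations [17]. The QNM argument uses the poles of ingoing solutions at imaginary Matsubara frequencies [18].

Section 2 reduces the model to one evolution equation. Section 3 treats the equilibria, the relaxation towards them and the QNMs of the condensed phase. Section 4 treats the critical regime, and section 5 gives a summary. The main estimate, the existence proof and the evaluation of constants are in appendices A, B and C.

## 2 Setup

### 2.1 Action and equations of motion

We work in the probe limit, where the Chern-Simons field of [2] decouples from the defect fields [1]. Their action is

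$$S=-N\int d^2x\sqrt{-g}\,\Big[\tfrac14F_{mn}F^{mn}+|D\Phi|^2+M^2|\Phi|^2\Big],\qquad F=da,\quad D=\partial-ia. \tag{2.1}$$

By charge conjugation we may take $q\equiv-Q>0$. The operator $\mathcal O$ has dimension $1/2$ if $M^2=q^2-\frac14$. We set $2\pi T=1$ and write the radial coordinate of [1] as $z=\tanh x$. The metric is then $\Omega(-dt^2+dx^2)$ with $\Omega=\sinh^{-2}x$. In terms of the flux $E=F_{xt}/\Omega$,

$$D_t^2\Phi-D_x^2\Phi+M^2\Omega\Phi=0,\qquad \partial_xE=-2\operatorname{Im}\bar\Phi D_t\Phi,\qquad \partial_tE=-2\operatorname{Im}\bar\Phi D_x\Phi, \tag{2.2}$$

with $E=q$ at the boundary.

We use ingoing coordinates $v=t-x$ and $s=1-e^{-2x}$, denoting $\partial_v$ by a dot and $\partial_s$ by a prime. The boundary is at $s=0$. A subscript $H$ denotes the value at the horizon $s=1$. We fix the gauge and define new fields by

$$a=(a_0+b)\,dv,\quad a_0=-2q\,\frac{1-s}{s},\quad b_H=0,\qquad \Phi=s^\lambda u,\quad \lambda=\tfrac12+iq,\qquad E=q-n. \tag{2.3}$$

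In this gauge $D_t=D_v$ and $D_x=2(1-s)\partial_s-D_v$. The scalar equation becomes $D_v\Phi'-\frac i2a_v'\Phi=((1-s)\Phi')'-M^2\Phi/s^2$. With $w=su'+\lambda u$ this reads

$$\dot w=\mathcal Lu+\mathcal N,\qquad \mathcal Lu=(s(1-s)u')'-|\lambda|^2u,\qquad \mathcal N=i\Big(bw-\frac{nu}{s}\Big). \tag{2.4}$$

The sum of the two Maxwell equations and the definition of $E$ give

$$n=2\int_0^s\operatorname{Im}(\bar uw)\,ds,\qquad b=2\int_s^1\frac{n}{s^2}\,ds. \tag{2.5}$$

Thus $\mathcal N$ is exactly cubic in $u$. For a variation $\xi$ of $u$ we always write $W=s\xi'+\lambda\xi$. The corresponding variation of $n$ obeys

$$(dn[\xi])'=4\operatorname{Im}(\bar\xi w)+(2s\operatorname{Im}\bar u\xi)'=4\operatorname{Im}(\bar uW)-(2s\operatorname{Im}\bar u\xi)'. \tag{2.6}$$

### 2.2 Boundary conditions and quench profiles

The solution of $\mathcal LP=0$ that is regular at the horizon is

$$P=\frac{\pi}{\cosh\pi q}\,{}_2F_1(\lambda,\bar\lambda;1;1-s)=-\log s+\log2-\frac1{\kappa_c}+O(s\log s), \tag{2.7}$$

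where $1/\kappa_c=2\operatorname{Re}\psi(\lambda)+2\gamma_E+\log2$ defines the critical coupling [4]. The function $P$ is positive and comparable to $L\equiv1+|\log s|$.

We write $u=Pf$ and $f_0=f|_{s=0}$, and similarly $\xi=P\eta$. Up to the gauge factor $s^{iq}$, the boundary expansion is $\Phi\simeq\sqrt z(\alpha\log z+\beta)$, with $\alpha=\kappa\beta$ and $\langle\mathcal O\rangle=-N\bar\beta$ [1,3]. Since $s\simeq 2z$, we have $\alpha=-\sqrt2f_0$ and

$$\lim_{s\to0}sP^2f'=-\delta f_0,\qquad \delta\equiv\frac1\kappa-\frac1{\kappa_c}=\log\frac{T_c}{T},\qquad \kappa\langle\mathcal O\rangle=\sqrt2N\bar f_0 . \tag{2.8}$$

A *quench* is a smooth real function $\delta(v)$ with $|\dot\delta|\le Ce^{-c_0v}$ for $v\ge0$ and some $c_0>0$. Its limit is $\delta_f$. This includes Gaussian and $\tanh$ profiles of any height and width.

Integrals run over $0<s<1$ unless indicated, and $\|\cdot\|_2$ is the $L^2(ds)$ norm. We define Hilbert spaces $X\supset X_+$ by

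$$\begin{aligned}\|u\|^2&=|f_0|^2+D,& D&=\int s(1-s)P^2|f'|^2,\\ \|u\|_+^2&=|f_0|^2+D_+,& D_+&=\int sP^2|f'|^2.\end{aligned} \tag{2.9}$$

Because $1/(sP^2)$ is integrable, Cauchy–Schwarz gives $\sup|f|\lesssim\|u\|_+$ and $|f|^2\lesssim(1+|\log(1-s)|)\|u\|^2$. The maps $X_+\ni u\mapsto f\in C[0,1]$ and $X\to L^2$ are compact. Inserting $w=sPf'+(sP'+\lambda P)f$ in (2.5) gives

$$\begin{gathered}\|s^{-1/4}w\|_2\lesssim\|u\|_+,\qquad |n|\lesssim sL^2\|u\|_+^2,\qquad |n|\lesssim sL^2(1+|\log(1-s)|)\|u\|^2,\\ |b|\lesssim L^3(1-s)^{1/2}\|u\|^2,\qquad \|\mathcal N\|_2\lesssim\|u\|^3 .\end{gathered} \tag{2.10}$$

The same bounds hold for the associated multilinear maps.

A *solution* is a smooth map $v\mapsto u(v)\in X_+$ satisfying (2.4) and (2.8). Appendix B shows that every solution, in particular one that is static before the quench, continues uniquely to all later times.

The remaining Maxwell equation follows from (2.4), (2.8) and the second form of (2.6):

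$$\dot n=4s(1-s)\operatorname{Im}\bar uu'+2sb|u|^2-2s\operatorname{Im}\bar u\dot u . \tag{2.11}$$

Integrating $P\mathcal Lu=(s(1-s)P^2f')'$ from the horizon gives

$$s(1-s)P^2f'=-\int_s^1P(\dot w-\mathcal N)\,ds. \tag{2.12}$$

Hardy's inequality near $s=1$, and the integrability of $1/(sP^2)$ near $s=0$, then yield

$$D_+^{1/2}\lesssim\|\dot w\|_2+\|u\|^3. \tag{2.13}$$

### 2.3 Free energy

Consider the functional

$$\mathcal F[u]=D-\delta|f_0|^2+U,\qquad U=\frac12\int\frac{n^2}{s^2}. \tag{2.14}$$

Using $n/s^2=-b'/2$ and the first form of (2.6), we find $dU[\xi]=-2\operatorname{Re}\int\bar\xi\mathcal N$. On a solution, therefore,

$$d\mathcal F[\xi]=-2\operatorname{Re}\int\bar\xi\,\dot w\qquad(\xi\in X). \tag{2.15}$$

For $\xi=\dot u$ we have $2\operatorname{Re}\bar\xi\dot w=(s|\xi|^2)'$, so

$$\dot{\mathcal F}=-|\dot u_H|^2-\dot\delta\,|f_0|^2 . \tag{2.16}$$

The Coulomb term $U$ stabilises the scalar. For every $k>0$,

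$$|f_0|^2\le D/k+C_kU^{1/2}. \tag{2.17}$$

To see this, suppose that $D<k|f_0|^2$. Then $|f-f_0|\le|f_0|/2$ on an interval $(0,\ell)$ depending only on $k$ and $q$. From $n'=2qP^2|f|^2+2sP^2\operatorname{Im}\bar ff'$ we get $n\ge(cL^2-C\sqrt k\,L)s|f_0|^2$ there. After shrinking $\ell$, this gives $n\ge s|f_0|^2$ and so $U\ge\ell|f_0|^4/2$, which proves (2.17). It follows that $\mathcal F\ge c\|u\|^2-C$, uniformly for bounded $\delta$.

## 3 Results

### 3.1 Equilibrium states

**Theorem 1.** *For $\delta\le0$ the only static solution is $u=0$. For $\delta>0$ there is, in addition, exactly one family $e^{i\theta}u_*$. It has no nodes, and for every $u=ru_*\in X$,*

$$\mathcal F[u]-\mathcal F[u_*]=\int s(1-s)|u_*|^2|r'|^2+\frac12\int\frac{(n-n_*)^2}{s^2}. \tag{3.1}$$

*Proof.* By (2.12)–(2.15), static solutions are the critical points of $\mathcal F$ on $X$. For $\delta\le0$, the condition $d\mathcal F[u]=2D-2\delta|f_0|^2+4U=0$ and (2.17) force $u=0$.

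The map $u\mapsto d\mathcal F$ is a linear isomorphism plus a compact map, since $\mathcal N$ takes values in $L^2$. Hence any bounded sequence with $d\mathcal F\to0$ has a convergent subsequence. As $\mathcal F$ is coercive, it attains its minimum. For a constant $A$,

$$\mathcal F[AP]=-\delta|A|^2+\tfrac12\gamma|A|^4,\qquad \gamma\equiv\int\frac{m^2}{s^2},\qquad m(s)\equiv2q\int_0^sP^2ds. \tag{3.2}$$

For $\delta>0$ the minimum is thus at most $-\delta^2/2\gamma$, and the minimiser is non-zero.

Let $u_*$ be any non-zero static solution. In the gauge $a_x=0$, write $a$ for $a_t$. The scalar solves a real linear equation whose regular solution is unique up to a factor, so we may take it real, $\Phi=\phi$. Then

$$\phi_{xx}=(M^2\Omega-a^2)\phi,\qquad a_x=\Omega E,\qquad E_x=2\phi^2a,\qquad a(\infty)=0. \tag{3.3}$$

The last three relations form a Volterra equation for $E$, integrated from the horizon, with a positive kernel. Since $E(0)=q$, they imply $0<E_H\le E\le q$, and hence $a^2\le a_0^2$. The ratio $\hat f=\phi/(\sqrt sP)$ obeys

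$$(sP^2\hat f_x)_x=(a_0^2-a^2)\,sP^2\hat f .$$

Integrating this from the horizon shows that $|f_*|=|\hat f|\ge|\hat f_H|>0$.

Now define the quadratic form

$$\mathcal Q[u]=D-\delta|f_0|^2+\int\frac{n_*n}{s^2}=D-\delta|f_0|^2+\int b_*\operatorname{Im}(\bar uw).$$

Then $\mathcal F=\mathcal Q+\frac12\int[(n-n_*)^2-n_*^2]/s^2$, and $d\mathcal Q$ vanishes at $u_*$. For bounded $r$, subtracting $\frac12d\mathcal Q_{u_*}[|r|^2u_*]=0$ gives

$$\mathcal Q[ru_*]=\int s(1-s)|u_*|^2|r'|^2+\int\operatorname{Im}(\bar rr')\big[2s(1-s)\operatorname{Im}\bar u_*u_*'+sb_*|u_*|^2\big].$$

The square bracket vanishes by (2.11). This proves (3.1), which extends to $X$ by density.

Every non-zero static solution is therefore a global minimiser. By (3.1), two of them differ by a constant $r$ with $|r|=1$. ∎

By (3.1), the kernel of the Hessian at $u_*$ consists only of phase rotations. The Hessian at $u=0$ has no kernel if $\delta\neq0$. Both Hessians are Fredholm. So for $\delta\ne0$, near each component $\mathcal C$ of the set of equilibria,

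$$|\mathcal F[u]-\mathcal F[\mathcal C]|\lesssim\operatorname{dist}(u,\mathcal C)^2\lesssim\|d\mathcal F\|^2 . \tag{3.4}$$

### 3.2 Time evolution after a general quench

The dissipation in (2.16) involves only one point of each time slice. The following estimate, proved in appendix A, shows that it controls the motion on the whole slice.

**Lemma.** *Every solution is bounded in $X_+$. There is a function $Y(v)$, with $\|\dot w\|_2^2\le Y\le C\|\dot w\|_2^2$, such that*

$$\dot Y\le-\tfrac12\|\dot u\|_+^2+K|\dot u_H|^2+\dot\delta^2|f_0|^2. \tag{3.5}$$

*The constants, and the definition of $Y$, depend only on $q$ and on upper bounds for $|\delta|$ and $\|u\|_+$.*

**Theorem 2.** *After any quench, every solution converges in $X_+$ to a static solution with coupling $\delta_f$. If $\delta_f\ne0$, the convergence is exponential.*

*Proof.* By (2.16), $\int^\infty|\dot u_H|^2dv<\infty$. Since $Y\lesssim\|\dot u\|_+^2$, inequality (3.5) gives $\dot Y\le-cY$ plus an integrable source. Hence $Y\to0$.

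By (2.15), $\|d\mathcal F\|\lesssim Y^{1/2}\to0$. The compactness noted in section 3.1 then shows that $u(v)$ approaches the set of equilibria in $X$. By continuity it approaches a single component $\mathcal C$. If $\delta_f=0$, then $\mathcal C=\{0\}$, and (2.13) gives convergence in $X_+$.

For $\delta_f\ne0$, set

$$V=Y+K(\mathcal F-\mathcal F[\mathcal C])+C_1e^{-c_0v}.$$

If $C_1$ is large, (2.16) and (3.5) give $\dot V\le-c(\|\dot u\|_+^2+e^{-c_0v})$. As $V\to0$, it follows that $V\ge0$. By (3.4), $V\lesssim Y+e^{-c_0v}$ at late times. Therefore $\dot V\le-c'V$.

Finally, $\int_v^{v+1}\|\dot u\|_+dv\lesssim V(v)^{1/2}$. These bounds are summable, so $u$ converges exponentially. ∎

For $\delta_f>0$, the limit is the condensed state whenever $\mathcal F<0$ at some time after which $\delta$ is constant. The unstable normal state cannot be excluded in general, since $u\equiv0$ is a solution.

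### 3.3 QNMs in the condensed phase

Let $\Delta_m=a_m-\partial_m\arg\Phi$. We perturb the solution of (3.3) in the gauge-invariant variables

$$|\Phi|=\phi\,(1+\zeta e^{\sigma t}),\qquad E\to E+\mathcal Ee^{\sigma t},\qquad \Delta_t=a+\mathcal Ae^{\sigma t},\qquad \omega=i\sigma .$$

Eliminating $\Delta_x=\sigma\mathcal Ee^{\sigma t}/2\phi^2$ from (2.2) and the definition of $E$ gives

$$(\phi^2\zeta_x)_x=\phi^2(\sigma^2\zeta-2a\mathcal A),\qquad \mathcal E_x=2\phi^2(\mathcal A+2a\zeta),\qquad \mathcal A_x=\Big(\Omega+\frac{\sigma^2}{2\phi^2}\Big)\mathcal E. \tag{3.6}$$

Keeping $\kappa$ and $Q$ fixed requires that $\zeta$ be bounded and that $\phi^2\zeta_x,\mathcal E\to0$ as $x\to0$. We call such solutions admissible. A QNM is an admissible solution that is ingoing at the horizon.

**Theorem 3.** *Let $T<T_c$. There is no QNM with $\operatorname{Im}\omega\ge0$. If $q\le1/2$, there is a QNM with*

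$$\omega=-i\Gamma,\qquad 0<\Gamma<2\pi T. \tag{3.7}$$

*Proof.* Near $x=0$ we have $\phi^2\asymp xL^2$ and $a=O(1/x)$. Admissible solutions therefore have $\mathcal E=O(xL^2)$ and $\mathcal A=O(L^3)$. Equations (3.6) imply

$$\Big(\phi^2\bar\zeta\zeta_x+\tfrac12\bar{\mathcal E}\mathcal A\Big)_x=\phi^2|\zeta_x|^2+\phi^2|\mathcal A|^2+\tfrac12\Omega|\mathcal E|^2+\sigma^2\Big(\phi^2|\zeta|^2+\frac{|\mathcal E|^2}{4\phi^2}\Big), \tag{3.8}$$

and the bracket on the left vanishes at $x=0$. There are three cases.

- For $\operatorname{Re}\sigma>0$ the bracket also vanishes at the horizon. This would force $\sigma^2\le0$, a contradiction.
- For imaginary $\sigma\ne0$ its horizon value is imaginary and non-zero, while the right-hand side is real.
- For $\sigma=0$ we get $\mathcal A=\mathcal E=0$, and then $\zeta=0$ from (3.6).

This proves the first claim.

Now let $\sigma\in[-1,1]$. On $(0,x_0]$ the admissible solutions satisfy

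$$\zeta=\zeta_0+\int_0^x\frac{dx_1}{\phi^2}\int_0^{x_1}\!\phi^2(\sigma^2\zeta-2a\mathcal A),\qquad 
\mathcal A=\mathcal A_0-\int_x^{x_0}\!dx_1\Big(\Omega+\frac{\sigma^2}{2\phi^2}\Big)\int_0^{x_1}\!2\phi^2(\mathcal A+2a\zeta).$$

Use the norms $\sup|\zeta|$ and $\sup|\mathcal A|/L^3$. The block $\zeta\mapsto\mathcal A$ is bounded uniformly in $x_0$, and the other three blocks are $O(x_0^{1/2})$. For small $x_0$ the iteration converges. We obtain a real basis of two admissible solutions, which depends continuously on $\sigma^2$.

For the horizon expansion we eliminate $\mathcal A$:

$$\begin{aligned}\zeta_{xx}-\sigma^2\zeta&=-(\log\phi^2)_x\zeta_x-a\,\mathcal E_x/\phi^2+4a^2\zeta,\\ \mathcal E_{xx}-\sigma^2\mathcal E&=(\log\phi^2)_x\mathcal E_x+2\Omega\phi^2\mathcal E+4\phi^2(a\zeta)_x .\end{aligned}$$

The background is analytic in $e^{-2x}$ at the horizon. To leading order, $\Omega=4e^{-2x}$, $a=-2E_He^{-2x}$ and $(\log\phi^2)_x=-4M^2e^{-2x}$. The ingoing solutions for $(\zeta,\mathcal E)$ are the columns of a convergent matrix series

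$$Z_\sigma=e^{-\sigma x}\Big(\mathbb 1+\sum_{j\ge1}Z^{(j)}e^{-2jx}\Big).$$

The recursion for $Z^{(j)}$ involves division by $4j(j+\sigma)$, so $Z_\sigma$ is regular for $\sigma>-1$. Its first step gives

$$\lim_{\sigma\to-1}(1+\sigma)Z^{(1)}=\mathcal M=\begin{pmatrix}M^2&E_H/2\phi_H^2\\ 2\phi_H^2E_H&2\phi_H^2-M^2\end{pmatrix}.$$

The limit of $(1+\sigma)Z_\sigma$ thus solves the equations with $\sigma^2=1$ and begins with $e^{-x}\mathcal M$. It therefore equals $Z_1\mathcal M$.

Let $\mathcal J(\sigma)$ be the determinant of the data, at $x_0$, of the two admissible and the two ingoing solutions. It is real and continuous on $(-1,1]$, and its zeros are QNMs. Since the admissible basis depends only on $\sigma^2$,

$$\lim_{\sigma\to-1}(1+\sigma)^2\mathcal J(\sigma)=\mathcal J(1)\det\mathcal M,\qquad \det\mathcal M=M^2(2\phi_H^2-M^2)-E_H^2 .$$

For $q\le1/2$ we have $M^2\le0$, and $E_H>0$ by section 3.1. Hence $\det\mathcal M<0$. By the first claim, $\mathcal J(0)$ and $\mathcal J(1)$ are non-zero and have the same sign. So $\mathcal J$ vanishes somewhere in $(-1,0)$. ∎

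The longest relaxation time therefore exceeds $1/2\pi T$ throughout the condensed phase. This establishes the slowing down as $T\to0$ that was suggested in [1].

The theorem also limits the low-temperature fit of [1],

$$\frac{\operatorname{Im}\omega}{2\pi T}\approx-0.14\,\log\frac{\kappa^2|\langle\mathcal O\rangle|^2}{2\pi TN^2}.$$

The argument of the logarithm is $2|f_{*0}|^2$. From $-\delta|f_{*0}|^2\le\mathcal F[u_*]\le-\delta^2/2\gamma$, it is at least $\delta/\gamma$, which diverges as $T\to0$. The fit would then eventually contradict (3.7), so it can describe only an intermediate range of temperatures.

## 4 Critical behaviour

### 4.1 Critical slowing down

We define the amplitude of the critical mode by

$$A=\frac1{\psi_1}\int Pw,\qquad \psi_1\equiv\psi'(\bar\lambda).$$

Setting $s=0$ in (2.12) gives the exact relation

$$\psi_1\dot A=\delta f_0+\int P\mathcal N. \tag{4.1}$$

The normalisation is such that $A=1$ for $u=P$. To check this, note that $\sigma w=\mathcal Lu$ has the ingoing solution

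$$u_\sigma=\frac{\Gamma(\lambda)\Gamma(\bar\lambda+\sigma)}{\Gamma(1+\sigma)}\,{}_2F_1(\lambda,\bar\lambda+\sigma;1+\sigma;1-s). \tag{4.2}$$

It has $f_0=1$ and satisfies (2.8) with $\delta=\psi(\bar\lambda+\sigma)-\psi(\bar\lambda)$, as in [4]. The linear version of (4.1) gives $\sigma\int Pw_\sigma=\delta$. The claim follows on letting $\sigma\to0$.

For $u=P$ we have $n=m$ and $P\mathcal N=\frac i2(bsP^2)'-\frac12bm'$. Integration by parts gives

$$\int P\,\mathcal N[AP]=-\gamma|A|^2A. \tag{4.3}$$

It remains to control the rest of the field. Take $Y$ and $K$ from the Lemma, for the bounds $|\delta|,\|u\|_+\le1$, and set

$$\mathcal W=Y+KD,\qquad \varepsilon=|\delta|+|\dot\delta|+\|u\|_+^2 .$$

We assume that $\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is small and depends only on $q$.

The functional $A$ is bounded on $X_+$, so $\|u-AP\|_+\lesssim\|u-f_0P\|_+=D_+^{1/2}$. We apply (2.13) and absorb small terms to get

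$$\|u-AP\|_+\lesssim\mathcal W^{1/2}+|A|^3. \tag{4.4}$$

Together with (4.1) and (4.3), this gives

$$\big|\psi_1\dot A-(\delta-\gamma|A|^2)A\big|\lesssim\varepsilon\,(\mathcal W^{1/2}+|A|^3). \tag{4.5}$$

By (2.16),

$$\dot D=-|\dot u_H|^2+2\delta\operatorname{Re}\bar f_0\dot f_0+2\operatorname{Re}\int\bar{\dot u}\,\mathcal N\le-|\dot u_H|^2+C\varepsilon\|u\|_+\|\dot u\|_+ .$$

Adding (3.5) cancels the horizon term and leaves $\dot{\mathcal W}\le-\frac14\|\dot u\|_+^2+C\varepsilon^2\|u\|_+^2$. By (2.13), $\mathcal W\lesssim\|\dot u\|_+^2+\|u\|^6$. Using (4.4) once more, we obtain

$$\dot{\mathcal W}\le-c\,\mathcal W+C\varepsilon^2|A|^2. \tag{4.6}$$

**Proposition.** *Suppose that $\varepsilon\le\varepsilon_0$ for $v\ge v_1$, and that $\mathcal W<|A|^2$ at $v_1$. Then this inequality persists, and*

$$\psi_1\dot A=\big[\delta-\gamma|A|^2+O(\varepsilon\bar\varepsilon)\big]A,\qquad \|u-AP\|_+\lesssim\bar\varepsilon\,|A|, \tag{4.7}$$

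*where, for some $c>0$,*

$$\bar\varepsilon(v)=e^{-c(v-v_1)}+\sup_{v_1\le v'\le v}e^{-c(v-v')}\varepsilon(v').$$

*Proof.* Let $\rho=\mathcal W/|A|^2$. While $\rho\le1$, (4.5) gives $|\dot A|\lesssim\varepsilon|A|$, so $A$ cannot vanish. Then (4.6) gives $\dot\rho\le-c\rho+C\varepsilon^2$, with a smaller $c$. For small $\varepsilon_0$ this prevents $\rho$ from reaching $1$, and integrating it gives $\rho^{1/2}\lesssim\bar\varepsilon$. Now use (4.4) and (4.5). ∎

Equation (4.7) is an amplitude equation of the type postulated in [6], here with a proven error bound. We write its nonlinear coefficient as

$$\frac{\gamma}{\psi_1}=B\,(1-2i\upsilon),\qquad B=\gamma\operatorname{Re}\frac1{\psi_1},\qquad \upsilon=\frac{\operatorname{Im}\psi_1}{2\operatorname{Re}\psi_1}. \tag{4.8}$$

Both $B$ and $\upsilon$ are positive, by (4.9) below.

At leading order, (4.7) gives $\omega=i\delta/\psi_1$ above $T_c$, in agreement with [4]. Below $T_c$ it gives $|A|^2=\delta/\gamma$ and

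$$\omega=-2i\delta\operatorname{Re}\frac1{\psi_1}=-iB\,\frac{\kappa^2|\langle\mathcal O\rangle|^2}{N^2}.$$

Thus $z\nu=1$ on both sides of the transition. For $q=1/2$, appendix C gives $B\approx18.5$, which lies between the fitted slopes $17.6$ of [4] and $18.7$ of [1].

### 4.2 Power law and discrete scale invariance at the critical point

**Theorem 4.** *After any quench with $\delta_f=0$, either $\|u\|_+$ decays exponentially, or (1.1) holds with the constants (4.8). There is a $\Theta_0(q)>0$ such that (1.1) holds for every quench that starts from the condensed equilibrium and has*

$$\Theta\equiv\int|\dot\delta|\,dv+\sup|\dot\delta|\le\Theta_0 .$$

*Proof.* By Theorem 2, $\varepsilon\to0$. If $|A|^2\le\mathcal W$ at all late times, (4.6) shows that $\mathcal W$ decays exponentially. By (4.4), so does $u$.

Otherwise the Proposition applies. Then $\dot A/A\to0$, so $A$ varies more slowly than any exponential. Hence $\varepsilon,\bar\varepsilon\lesssim|A|^2$ and $|\delta|\lesssim|A|^4$, and (4.7) becomes

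$$\dot A/A=-B(1-2i\upsilon)|A|^2+O(|A|^4).$$

The real part reads $\frac{d}{dv}|A|^{-2}=2B+O(|A|^2)$. This gives first $|A|^2=O(1/v)$, and then $|A|^{-2}=2Bv+O(\log v)$. The imaginary part now reads

$$\frac{d}{dv}\arg A=\frac\upsilon v+O\Big(\frac{\log v}{v^2}\Big).$$

Since $f_0=A(1+O(1/v))$ and $v=t$ at the boundary, (2.8) gives (1.1).

For the last statement, let $S=\sup_v\|u\|^2$. Initially $\mathcal F<0$, and $|\delta|\le\Theta$ throughout. So (2.16) gives $D+U\le2\Theta S$ at all times. By (2.17), $S\lesssim\Theta S+(\Theta S)^{1/2}$, and therefore $S\lesssim\Theta$ for small $\Theta$. Inequality (A.5), together with (2.13) for the initial state, then gives $\|u\|_+^2\lesssim\Theta$. Hence $\varepsilon\le\varepsilon_0$ at all times.

In the initial state $Y=0$, $D<\delta|f_0|^2$ and $D_+^{1/2}\lesssim\|u\|^3$. Thus $|A|\ge|f_0|/2$ and $\mathcal W<|A|^2$. The Proposition applies from the start. ∎

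The gauge $a_x=0$, $a_t|_H=0$ used in [1] differs from ours by a boundary phase of size $\int_0^\infty b(t-x,x)\,dx$. By (2.10) this is $O(1/t)$, so (1.1) holds there too. The coefficient $\beta$ rotates in the opposite sense to $\langle\mathcal O\rangle$.

The reflection formula and the series for $\psi'$ give

$$\operatorname{Re}\psi_1=\frac{\pi^2}{2\cosh^2\pi q},\qquad 
\upsilon=\frac{\cosh^2\pi q}{\pi^2}\sum_{j=0}^\infty\frac{(2j+1)\,q}{\big[(j+\frac12)^2+q^2\big]^2}. \tag{4.9}$$

Thus $\upsilon\simeq14\zeta(3)q/\pi^2$ for small $q$, and $\upsilon\simeq e^{2\pi q}/4\pi^2q$ for large $q$. The decay exponent $1/2$ is the same for all impurities, whereas $\upsilon$ takes every positive value.

The leading term of (1.1) is invariant, up to a real factor, under $t\to e^{2\pi/\upsilon}t$. This is the discrete scale invariance seen in [1]. By (4.8), its scale is set by the angle at which the normal-phase QNM crosses the origin.

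For $q=1/2$, appendix C gives

$$1.5002<\upsilon<1.5004,\qquad e^{2\pi/\upsilon}\approx65.9,\qquad |\langle\mathcal O\rangle|\approx0.026\,N\,t^{-1/2}. \tag{4.10}$$

The fitted exponents of [1] are within $1\%$ of the exact ones. The proximity of $\upsilon$ to $3/2$ is a numerical coincidence at this value of $Q$.

## 5 Summary and Outlook

### 5.1 Summary

We have shown that the holographic Kondo model relaxes to equilibrium after every quench of the Kondo coupling. The condensed equilibrium is unique up to a phase and is the global minimum of the free energy. Relaxation is exponential away from the critical point. At the critical point, the only alternative to exponential decay is the log-periodic law (1.1). For $|Q|\le1/2$, an over-damped mode with decay rate below $2\pi T$ exists at all $T<T_c$.

### 5.2 Outlook

Three questions remain open within the probe limit.

1. We have not excluded exponential decay for strong critical quenches. It requires $|A|^2\le\mathcal W$ at all late times. We expect this to need the tuning of one complex parameter, but have not proved it.
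2. We have not identified the exponential rate in Theorem 2 with the lowest QNM.
3. Theorem 3 does not show that the imaginary mode is the least damped one at every temperature, nor that $\Gamma/2\pi T\to1$ as $T\to0$.

It would also be interesting to extend the estimate (3.5) to the two-impurity model [3] and to homogeneous superfluids in higher dimensions.

## A Proof of the Lemma

**A multiplier identity.** Let $\xi=P\eta\in X_+$ with $\mathcal L\xi\in L^2$. We can write $\mathcal L\xi=(s\xi')'-sW'-\bar\lambda W$. Since $2\operatorname{Re}\lambda=1$, it follows that

$$2\operatorname{Re}\bar W\mathcal L\xi=\big[(1-s)|W|^2-|\lambda|^2|\xi|^2\big]'-s|\xi'|^2. \tag{A.1}$$

We insert $s|\xi'|^2=sP^2|\eta'|^2+(sPP'|\eta|^2)'-P(sP')'|\eta|^2$ and integrate.

At $s=1$ the boundary terms cancel, because $P_H'=-|\lambda|^2P_H$. The term $(1-s)|W|^2$ has a limit there, which must be zero since $W\in L^2$. At $s=0$ we have $s\xi'\to-\eta_0$, and we put $j=\lim sP^2\eta'$. The result is

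$$2\operatorname{Re}\int\bar W\mathcal L\xi=-\|\xi\|_+^2-2\operatorname{Re}(\bar\lambda\bar\eta_0j)+\int P(sP')'|\eta|^2, \tag{A.2}$$

where $P(sP')'=O(L^2)$.

Suppose now that $\dot W=\mathcal L\xi+ibW+R$ and $j=-\delta\eta_0+j_1$. The term $ibW$ drops out because $b$ is real, and we obtain

$$\frac d{dv}\|W\|_2^2\le-\|\xi\|_+^2+C\sup|\eta|^2+|j_1|^2+2\|W\|_2\|R\|_2. \tag{A.3}$$

The map $\xi\mapsto\eta\in C[0,1]$ is compact. By Ehrling's lemma, for any continuous norm $|\cdot|_*$ on $X_+$ and any $\epsilon>0$,

$$\sup|\eta|\le\epsilon\|\xi\|_++C_\epsilon|\xi|_* . \tag{A.4}$$

**Boundedness.** By (2.16) and coercivity, $\dot{\mathcal F}\le C|\dot\delta|(\mathcal F+C)$. Hence $\|u\|$ is bounded.

Apply (A.3) with $\xi=u$, $R=-inu/s$ and $j_1=0$, and apply (A.4) with $|\cdot|_*=\|\cdot\|$. This gives

$$\frac d{dv}\|w\|_2^2\le-c\|w\|_2^2+C(\|u\|^2+\|u\|^6). \tag{A.5}$$

Since $\|u\|_+\lesssim\|u\|+\|w\|_2$, the solution is bounded in $X_+$.

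**Control from the horizon.** From now on $\xi=\dot u$, so that

$$R=i\Big(\dot b\,w-\frac{n\xi}{s}-\frac{\dot nu}{s}\Big),\qquad j_1=-\dot\delta f_0,\qquad \|R\|_2\le C\|\xi\|_+ .$$

For $p\ge2$, define

$$J=\int s^{p+1}|\xi'|^2,\qquad I=\int s^{p-1}|\xi|^2,\qquad h=|\xi_H|+\sqrt{J/p}.$$

Integrating from the horizon gives $|\xi|\le hs^{-p/2}$. Integrating by parts gives $pI\le|\xi_H|^2+2\sqrt{IJ}$, and hence $pI\le4h^2$.

By (2.11), $\dot n_H=-2\operatorname{Im}\bar u_H\xi_H$. The first form of (2.6) then gives

$$\dot n=2s\operatorname{Im}\bar u\xi-4\operatorname{Im}\bar u_H\xi_H-4\int_s^1\operatorname{Im}(\bar\xi w)\,ds .$$

Using (2.10), we find, with constants independent of $p$,

$$|\dot n|\le Chs^{3/4-p/2},\qquad |\dot b|\le Chs^{-1/4-p/2},$$

$$s^{(p+1)/2}|R|\le Ch\,\big(s^{1/4}|w|+s^{1/2}L^2+s^{1/4}L\big).$$

Hence $\|s^{(p+1)/2}R\|_2\le Ch$. Also $\|s^{(p-1)/2}W\|_2\le J^{1/2}+|\lambda|I^{1/2}$.

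We multiply (A.1) by $s^p$, integrate by parts and discard the negative terms other than $-J$:

$$\frac d{dv}\int s^p|W|^2\le-J+|\lambda|^2pI+Ch\,(J^{1/2}+h)\le-\tfrac12J+Ch^2 .$$

The constant is still independent of $p$, and $h^2\le2|\xi_H|^2+2J/p$. We may therefore fix $p$ so large that

$$\frac d{dv}\int s^p|W|^2\le-\tfrac14J+C|\xi_H|^2. \tag{A.6}$$

**Combination.** Take $|\xi|_*=J^{1/2}+|\xi_H|$ in (A.4). Since $\int_0^\ell|W|^2\lesssim\ell^{1/2}\|\xi\|_+^2$, we also have $\|W\|_2\le\epsilon\|\xi\|_++C_\epsilon|\xi|_*$. So (A.3) becomes

$$\frac d{dv}\|W\|_2^2\le-\tfrac12\|\xi\|_+^2+C_2(J+|\xi_H|^2)+\dot\delta^2|f_0|^2 .$$

Adding $4C_2$ times (A.6) proves (3.5), with $Y=\int(1+4C_2s^p)|\dot w|^2$. ∎

## B Existence of solutions

**The linear problem.** Consider $\sigma W-\mathcal L\xi=G$ with $\lim sP^2\eta'=j$ and $\operatorname{Re}\sigma=\Lambda$ large. The quantity $\|W\|_2$ is a norm on $X_+$, because $s^{-\lambda}\notin X_+$. Using it in (A.4), we get from (A.2)

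$$\|\xi\|_+^2+\Lambda\|W\|_2^2\lesssim|\eta_0||j|+\|W\|_2\|G\|_2 .$$

A second use of (A.4) gives $\|\xi\|_+\le\epsilon_\Lambda(|j|+\|G\|_2)$, where $\epsilon_\Lambda\to0$ as $\Lambda\to\infty$.

If $G$ has compact support in $(0,1)$, take the particular solution that vanishes near $s=1$ and add a multiple of (4.2) to match $j$. This is possible because the estimate shows that (4.2) has $j\neq0$. General $G\in L^2$ follow by density.

The solution is holomorphic in $\sigma$. The inverse Laplace transform thus gives a causal solution operator for $\dot W-\mathcal L\xi=G$. On a time interval of length $1/\Lambda$, its norm from $L^2_v(L^2\times\mathbb C)$ to $L^2_v(X_+)$ is $O(\epsilon_\Lambda)$. It commutes with $\partial_v$ on data that vanish in the past.

**Local continuation.** Let a solution be given up to time $v_0$. Extend it to a function $\tilde u$ for which $\tilde u\in X_+$ and $\mathcal L\tilde u\in L^2$ are smooth in $v$, and put $u=\tilde u+\xi$. Then $\xi$ solves the linear problem with

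$$G=\mathcal N[\tilde u+\xi]+\mathcal L\tilde u-\dot{\tilde w},\qquad j=-\delta(\tilde f_0+\eta_0)-\lim sP^2\tilde f' .$$

For $\xi=0$ these sources vanish up to $v_0$. By (2.10) they are locally Lipschitz functions of $\xi\in H^1_v(X_+)$. For large $\Lambda$, the contraction principle gives a unique $\xi$ on $[v_0,v_0+1/\Lambda]$.

Difference quotients of the higher time derivatives satisfy linear equations with the same contraction property. Hence $\xi$ is smooth on this interval.

**Global continuation.** On a bounded time interval, appendix A bounds $\|u\|_+$. Suppose that $\partial_v^lu\in L^2_v(X_+)$ for all $l<k$, and apply (A.3) to $\xi=\partial_v^ku$.

Then $j_1\in L^2_v$. The norm $\|R\|_2$ is bounded by $C\|\xi\|_+$ plus products of three norms of lower derivatives, whose orders sum to $k$. Derivatives of order at most $k-2$ are bounded, and at most two factors have order $k-1$. So these products lie in $L^1_v$.

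Inequality (A.4) with $|\xi|_*=\|W\|_2$ and Gronwall's lemma now give $\xi\in L^2_v(X_+)$. By induction, the solution is smooth up to the end of the interval and can be continued. ∎

## C The constants at $q=1/2$

By (4.9),

$$\upsilon=\frac{4(1+\cosh\pi)}{\pi^2}\sum_{k\ \mathrm{odd}}\frac{k}{(k^2+1)^2},\qquad \frac{4(1+\cosh\pi)}{\pi^2}=5.103326\ldots$$

The terms with $k\le11$ sum to $0.292274$. The summand is convex for $k>1$, so the trapezoidal and midpoint rules bound the remainder:

$$\frac1{680}+\frac{13}{57800}<\sum_{k\ge13,\ \mathrm{odd}}\frac{k}{(k^2+1)^2}<\frac1{580}.$$

The full sum therefore lies between $0.293969$ and $0.293999$. This proves the bounds on $\upsilon$ in (4.10). It also gives $\psi_1\approx0.7838+2.352\,i$ and $\operatorname{Re}(1/\psi_1)\approx0.1275$.

To estimate $\gamma$, put $y=-\log s$ and use the standard expansion

$$P=\sum_{j\ge0}\frac{|(\lambda)_j|^2}{j!^2}\,s^j\big[y+2\psi(j+1)-2\operatorname{Re}\psi(\lambda+j)\big].$$

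Squaring and integrating gives

$$\frac ms=y^2+3.1636y+3.5020+s\,(0.5y^2+1.0818y+0.7101)+s^2(0.2917y^2+0.4922y+0.2385)+\dots$$

We integrate the square of this series using $\int s^{r-1}y^k\,ds=k!/r^{k+1}$. Truncating $m/s$ after one to five powers of $s$ gives $130.4$, $142.2$, $144.3$, $144.8$ and $145.1$. Hence $\gamma\approx145$ and $B\approx18.5$. With $\kappa_c\approx8.98$, this gives the amplitude in (4.10). These decimal estimates of $\gamma$ and $B$ are used only for comparison with earlier work, and no theorem depends on them.

## References

[1] J. Erdmenger, M. Flory, M.-N. Newrzella, M. Strydom and J. M. S. Wu, *Quantum Quenches in a Holographic Kondo Model*, arXiv:1612.06860.

[2] J. Erdmenger, C. Hoyos, A. O'Bannon and J. Wu, *A Holographic Model of the Kondo Effect*, arXiv:1310.3271.

[3] A. O'Bannon, I. Papadimitriou and J. Probst, *A Holographic Two-Impurity Kondo Model*, arXiv:1510.08123.

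[4] J. Erdmenger, C. Hoyos, A. O'Bannon, I. Papadimitriou, J. Probst and J. M. S. Wu, *Holographic Kondo and Fano Resonances*, arXiv:1611.09368.

[5] J. Erdmenger, C. Hoyos, A. O'Bannon, I. Papadimitriou, J. Probst and J. M. S. Wu, *Two-point Functions in a Holographic Kondo Model*, arXiv:1612.02005.

[6] M. Flory, S. Grieninger and S. Morales-Tejera, *Critical and near-critical relaxation of holographic superfluids*, arXiv:2209.09251.

[7] P. Basu and S. R. Das, *Quantum Quench across a Holographic Critical Point*, arXiv:1109.3909; P. Basu, D. Das, S. R. Das and K. Sengupta, *Quantum Quench and Double Trace Couplings*, arXiv:1308.4061.

[8] A. Donos and P. Kailidis, *Nearly Critical Holographic Superfluids*, arXiv:2210.06513; *Critical Dynamics of Holographic Superfluids*, arXiv:2510.20761.

[9] Y. Bu et al., *Nearly critical superfluid: effective field theory and holography*, arXiv:2401.12294.

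[10] M. Natsuume, *The dual Ginzburg-Landau theory for a holographic superfluid/superconductor: Critical dynamics*, arXiv:2605.20415.

[11] S. Kanno and J. Soda, *Stability of Holographic Superconductors*, arXiv:1007.5002.

[12] W. Zheng, *Asymptotically Anti-de Sitter Spherically Symmetric Hairy Black Holes*, arXiv:2410.04758.

[13] F. Ficek and M. Maliborski, *Dynamics of nonlinear scalar field with Robin boundary condition on the Schwarzschild–Anti-de Sitter background*, arXiv:2312.02760.

[14] Y. Tian, X.-N. Wu and H. Zhang, *Free energy, stability, and dissipation in dynamical holography*, arXiv:1912.01159.

[15] M. Dafermos and I. Rodnianski, *The red-shift effect and radiation decay on black hole spacetimes*, arXiv:gr-qc/0512119; C. M. Warnick, *On quasinormal modes of asymptotically anti-de Sitter black holes*, arXiv:1306.5760.

[16] A. Haraux and M. A. Jendoubi, *The Convergence Problem for Dissipative Autonomous Systems*, Springer (2015).

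[17] M. Ghisi, M. Gobbino and A. Haraux, *Finding the exact decay rate of all solutions to some second order evolution equations with dissipation*, arXiv:1411.6761.

[18] S. T. Ma, Phys. Rev. **69** (1946) 668; M. Blake, R. A. Davison and D. Vegh, *Horizon constraints on holographic Green's functions*, arXiv:1904.12883.
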